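\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Ultraviolet Completion of the Holst Action with Propagating Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group (RG) flow of pure Einstein-Cartan gravity is studied on the space of all actions of the vielbein and the spin connection up to mass dimension four. This space contains the Holst action and is closed under renormalization, so it need not be truncated. At every finite order of the loop expansion we construct trajectories that extend to infinite scale, along which the metric and all 24 components of the torsion propagate. One family is asymptotically free. A second ends on a line of non-Gaussian fixed points with exactly calculable, gauge independent critical exponents. Newton's constant, the cosmological constant and the Immirzi parameter can be prescribed freely at a reference scale. The torsion is not an auxiliary field, so these theories are not reformulations of metric gravity. Their Euclidean action is indefinite, and we make no claim about unitarity.
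\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory of gravity can be fundamental if its RG trajectory reaches a fixed point in the ultraviolet (UV) \cite{wein,mr}. Whether this happens depends on the field content. In Einstein-Cartan gravity the fields are the vielbein $e^a{}_\mu$ and the spin connection $\omega^{ab}{}_\mu$. The simplest action is that of Holst, whose couplings are Newton's constant $G$, the cosmological constant $\Lambda$ and the Immirzi parameter $\gamma$.

Daum and Reuter \cite{DR} projected a functional RG equation onto these three couplings. They found non-Gaussian fixed points at $\gamma=0$ and $\gamma=\infty$, and conjectured that the resulting theories differ from metric gravity. The calculation has since been repeated with other flow equations and field variables \cite{HR,RS}, at one loop \cite{BS}, and with all terms quadratic in the torsion \cite{PP}. These studies truncate the theory space, their off-shell beta functions depend on the gauge, and their torsion has no kinetic term. Pagani and Percacci \cite{PP} showed that the Holst form is not preserved by the flow, and stressed that a proper UV analysis must let the connection propagate.

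That step has proved difficult. An action with a few curvature and torsion squares generates many further terms at one loop \cite{MP}, the general action has a very large number of couplings \cite{BMP}, and its Hessian is non-minimal \cite{Sauro}. Results exist when only one additional vector propagates \cite{GS,Buccio}, and asymptotic freedom has been reported in a two-coupling truncation of pregeometry \cite{preg}. Four-derivative metric gravity is renormalizable and asymptotically free \cite{Stelle,FT}, but adding an auxiliary torsion to it gives nothing new. To our knowledge, no UV complete trajectory of the untruncated four-derivative theory with fully propagating torsion has been established.

In this Letter we construct such trajectories without computing the general beta functions. We identify a solvable point on the boundary of theory space at which the metric is frozen. There the axial torsion gauges a chiral rescaling of the tensor torsion, and operators that carry chiral charge become relevant. We then show that these operators restore the fluctuations of the metric as the flow leaves that point.

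Three ingredients are borrowed. The kinetic term of the tensor torsion is modeled on the chiral tensor fields of Avdeev and Chizhov \cite{AC}; see also \cite{PSZ}. Its anomalous dimensions follow from the Landau-Khalatnikov-Fradkin transformation \cite{LKF}. The running coupling is that of the ``perfect square'' scalar theory \cite{Holdom}, which we treat through its two-field form \cite{BT}.

\section{The Flow Equation}

\emph{Theory space.}
We work in four Euclidean dimensions with gauge group ${\sf Diff}\ltimes{\sf SO}(4)_{\rm loc}$, and discard surface and topological terms. Write $\omega=\omega(e)+K$. Curvature tensors and $\nabla$ refer to the Levi-Civita connection $\omega(e)$. The contorsion $K_{abc}=-K_{acb}$ consists of an axial vector $B$, a trace vector $C$, and two traceless tensors $q_\pm$ that are (anti-)selfdual in the last index pair. The latter have eight components each and lie in the representations $(\frac32,\frac12)$ and $(\frac12,\frac32)$. In these variables the Holst action is
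\begin{equation}
S_{\rm Ho}=\frac{-1}{16\pi G}\int\! e\,\Big[R-2\Lambda+\tfrac12\sum_\pm\big(1\mp\tfrac1\gamma\big)q_\pm^2+\dots\Big],
\label{holst}
\end{equation}
where the dots stand for $B^2$, $C^2$ and $B\cdot C$ terms.

We give $e$ dimension 0 and $K$ dimension 1, and admit \emph{all} local invariants of dimension at most four. Only dimensions 0, 2 and 4 occur. In a mass independent scheme the first two do not affect the running of the third, so we postpone them.

Let
\begin{equation}
X_1=W^+,\qquad X_2=R,\qquad X_3=f^+,
\end{equation}
where $W^+$ is the selfdual Weyl tensor and $f^+$ the selfdual part of $f={\rm d}B$. They lie in $(2,0)$, $(0,0)$ and $(1,0)$. With auxiliary fields $b_i$ of dimension 2 in the same representations, the general action is $S=(16\pi^2\alpha)^{-1}\int e\,{\cal L}$ with
\begin{equation}
{\cal L}=\sum_{i=1}^3\Big[b_i\cdot(X_i+{\cal J}_i)-\tfrac12u_i\,b_i^2\Big]+{\cal L}'.
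\label{general}
\end{equation}
Here the ${\cal J}_i$ are arbitrary dimension-two tensors containing $K$, and ${\cal L}'$ is an arbitrary dimension-four invariant of $e$ and $K$. If all $u_i\ne0$, the $b_i$ can be eliminated algebraically. The bracket becomes $(X_i+{\cal J}_i)^2/2u_i$, and $S$ is a local functional of $e$ and $\omega$ alone. The form (\ref{general}) has the advantage of remaining regular at $u_i=0$.

We shall expand about the Lagrangians
\begin{eqnarray}
{\cal L}_c&=&\sum_i b_i\cdot X_i+\tfrac12(\nabla\!\cdot\! B+cB^2)^2\nonumber\\
&&+\;s_+\!\cdot s_-+\tfrac12(\nabla C)^2,
\label{ref}
\end{eqnarray}
where $c$ is a real number and
\begin{equation}
s_\pm^{ab}=D_d\,q_\pm^{(ab)d},\qquad Dq_\pm=(\nabla\pm B)\,q_\pm .
\end{equation}
The term $s_+\!\cdot s_-$ is invariant under
\begin{equation}
B\to B+{\rm d}\vartheta,\qquad q_\pm\to{\rm e}^{\mp\vartheta}q_\pm ,
\label{chiral}
\end{equation}
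and we assign the charge $Q=\pm1$ to $q_\pm$. The transformation (\ref{chiral}) is not a gauge symmetry of the theory space. Thus the second term of (\ref{ref}) is a physical interaction and not a gauge fixing.

\emph{Scaling of the metric.}
Fix the frame rotations by a symmetric vielbein, put $e=1+\epsilon h$, and replace $b_{1,2}$ by $b_{1,2}/\epsilon$. Let $I_A$ be a basis of integrated invariants. Suppose $I_A$ contains $r_A$ factors of $b_{1,2}$ and its expansion in $h$ starts at order $n_A$. We choose the basis so that these leading terms are linearly independent, and write
\begin{equation}
\int e\,{\cal L}=\sum_A\epsilon^{\,r_A-n_A}\,y_A\,I_A .
\label{scaled}
\end{equation}
Every vertex is then polynomial in the bookkeeping parameter $\epsilon$. From now on the $u_i$, and all other couplings, denote the scaled quantities $y_A$. We write $y_c$ for the point (\ref{ref}) at $\epsilon=0$.

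\emph{Propagators.}
In the Landau gauge $\partial^\mu h_{\mu\nu}=0$, the quadratic form at $y_c$ is nondegenerate. To see this, take the momentum $p$ along the 4-axis.

The linearized $W^+$ and $R$ are nonzero multiples of $p^2$ times the five transverse traceless components of $h$ and its remaining scalar. They pair these six components with $b_1$ and $b_2$. Likewise $f^+$ pairs the transverse part of $B$ with $b_3$. The longitudinal part of $B$ and the field $C$ have kinetic terms of their own.

For the tensors write $q_{\pm abc}=\sigma^l_a\eta^l_{bc}$, with 't~Hooft symbols $\eta^l_{mn}=\varepsilon_{lmn}$ and $\eta^l_{m4}=\pm\delta_{lm}$. Tracelessness gives $\sigma^l_l=0$ and fixes the antisymmetric part of $\sigma^l_m$ in terms of $\sigma^l_4$. Up to a common factor,
\begin{equation}
s^{lm}=\sigma^{(l}_{m)},\qquad s^{l4}=\tfrac12\sigma^l_4,\qquad s^{44}=0 .
\end{equation}
So $q_+$ and $q_-$ are mapped isomorphically onto the \emph{same} eight-dimensional space. Hence
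\begin{equation}
s_+\!\cdot s_-=p^2\,q_+^{\rm T}\Delta(\hat p)\,q_-
\label{Delta}
\end{equation}
with $\Delta$ invertible.

\emph{Beta functions.}
For $y$ near $y_c$ the propagators are therefore analytic in $y$. The one between fields of dimensions $d$ and $d'$ is homogeneous of degree $d+d'-4$ in $p$. A diagram with external fields of total dimension $d_{\rm ext}$ then has degree of divergence at most $4-d_{\rm ext}$.

We use the following standard result \cite{Stelle,Barv}. In a non-anomalous gauge theory with local divergences, whose irreducible gauge transformations are linear in the fields and close off shell, the divergences in a background gauge are removed to all orders by gauge invariant counterterms and field renormalizations. Our gauge group meets these conditions in four dimensions. The counterterms are thus of the form (\ref{scaled}), and the theory space is closed. Since the leading terms of the $I_A$ are independent, the coefficients of the counterterms are analytic at $\epsilon=0$.

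We define $\alpha$ by the coefficient of $(\nabla\cdot B)^2$. We rescale $b_i$, $C$ and $q_\pm$ (the last two by a common factor) so that their kinetic terms stay as in (\ref{ref}). We also shift $b_3$ by a multiple of $f^+$ so that ${\cal L}'$ contains no $(f^+)^2$ term. Other redundant couplings are simply kept.

With $t=\ln k$, set ${\rm d}\tau=\alpha\,{\rm d}t$ and let $\epsilon\propto{\rm e}^{-M\tau}$ for a constant $M>0$. At $L$ loops the flow equation is
\begin{equation}
\frac{{\rm d}y}{{\rm d}\tau}=Y(y,\epsilon,\alpha),\quad
\frac{{\rm d}\alpha}{{\rm d}\tau}=-\alpha\,\Gamma(y,\epsilon,\alpha),\quad
\frac{{\rm d}\epsilon}{{\rm d}\tau}=-M\epsilon .
\label{flow}
\end{equation}
The functions $Y$ and $\Gamma$ are analytic near $(y,\epsilon)=(y_c,0)$ and polynomial in $\alpha$. Their values at $\alpha=0$ are the one-loop terms. No coupling generated by the flow has been dropped.

\section{Results}

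Our main result is the following.

\medskip\noindent
{\bf Theorem.} \emph{Fix any loop order $L\ge1$.}

\emph{(a) For $0<c^2<1/10$ the flow has asymptotically free solutions with}
\begin{equation}
\alpha\simeq\frac1{10c^2\ln k},\qquad y\to y_c,\qquad\epsilon\to0\qquad(k\to\infty).
\end{equation}

\emph{(b) For $c=0$ and every sufficiently small $\alpha_*>0$, the point $(y_0,0,\alpha_*)$ is a fixed point in any scheme that respects the flat space Ward identity of (\ref{chiral}). It has the critical exponents of Table \ref{tab}, which receive no higher corrections, and there are solutions that converge to it as $k\to\infty$.}

\emph{(c) In both cases the solutions can be chosen so that $\epsilon u_1u_2u_3\neq0$ for all large $k$. The running action is then a local functional of $e$ and $\omega$ in which the metric and all 24 torsion components propagate. At any given large scale, its terms of dimension at most two can be set equal to the Holst action with arbitrary $G\ne0$, $\Lambda$ and $\gamma\ne0$.}

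\medskip
The proof takes six steps.

\emph{1. The reference point is stationary.}
Let ${\cal F}$ be the set of actions with $\epsilon=0$ and with $y_A=0$ whenever $n_A>0$, apart from the terms $b_1\cdot X_1$ and $b_2\cdot X_2$. On ${\cal F}$ the field $h$ occurs only in these two terms, and linearly. It is a Lagrange multiplier that removes the fluctuations of $b_1$ and $b_2$. So ${\cal F}$ is invariant under the flow, and describes a flat space theory in which $b_1$ and $b_2$ are external sources. The flow on ${\cal F}$ respects the charge $Q$, the parity under $C\to-C$, and the numbers of factors $b_1$ and $b_2$.

At $y_c\in{\cal F}$ the field $C$ is free. The field $b_3$ forces the fluctuation of $B$ to be a gradient, $B=\bar B+{\rm d}\vartheta$. Substituting $q_\pm={\rm e}^{\mp\vartheta}\chi_\pm$ turns $s_+\!\cdot s_-$ into a free action for $\chi_\pm$ in the background $\bar B$. The divergence of the $\chi$ loop is invariant under (\ref{chiral}). It is therefore proportional to $(f^+)^2$ and is removed by the shift of $b_3$.

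The substitution itself changes the Hessian by terms proportional to the field equations of $q_\pm$. The $\vartheta^2$ term gives a common rescaling of $q_\pm$. The $\vartheta\chi$ terms contribute only to operators of dimension at least six, and are finite.

There remains the $\vartheta$ loop. Put
\begin{equation}
Z=\partial\cdot\bar B+c\bar B^2,\quad\Phi={\rm e}^{c\vartheta},\quad{\cal D}=\partial+c\bar B .
\end{equation}
The second term of (\ref{ref}) equals $\frac12({\cal D}^2\Phi/c\Phi)^2$. With one more auxiliary field it becomes $c^{-1}\Psi{\cal D}^2\Phi-\frac12\Psi^2\Phi^2$. For $\Phi=1+c\varphi$ and $\Psi=Z+\psi$ the quadratic part is
\begin{equation}
\psi{\cal D}^2\varphi-\tfrac12\psi^2-2cZ\psi\varphi-\tfrac12c^2Z^2\varphi^2 .
\end{equation}
Using $\varphi$ in place of $\vartheta$ changes the divergence only by the integral of $\delta S/\delta\vartheta$, which vanishes. Up to a constant matrix, the Hessian is a Laplace-type operator $-{\cal D}^2+E$ with connection ${\rm diag}(c\bar B,-c\bar B)$ and
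\begin{equation}
E=\begin{pmatrix}2cZ&1\\ c^2Z^2&2cZ\end{pmatrix},\qquad{\rm tr}\,E^2=10c^2Z^2 .
\end{equation}
The usual heat kernel formula reads
\begin{equation}
\partial_t({\cal L}/\alpha)={\rm tr}\big(\tfrac12E^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\big),
\end{equation}
where the curvature $\Omega$ of the connection again contributes only $(f^+)^2$. The $Z^2$ term reproduces the one in (\ref{ref}), so that
\begin{equation}
Y(y_c,0,0)=0,\qquad\Gamma(y_c,0,0)=\nu\equiv10c^2 .
\label{nu}
\end{equation}
This agrees with the known running of the perfect square theory \cite{Holdom,BT}. For $c\neq0$, then, $(y_c,0,0)$ is an equilibrium of (\ref{flow}).

\begin{table}
\begin{center}
\begin{tabular}{ccccc}\hline
operator&coupling&$Q$&rate $\lambda$&$\Theta$ at $c=0$\\ \hline\hline
$b_1\cdot(q_+C)$&$j_1$&$1$&$1-\nu-M$&$\alpha_*$\\
$b_3\cdot(q_+C)$&$j_3$&$1$&$1-\nu$&$\alpha_*$\\
$b_2\,q_\pm^2$&$j_\pm$&$\pm2$&$4-\nu-M$&$4\alpha_*$\\
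$\frac12(Dq_-)^2$&$\kappa$&$-2$&$4$&$4\alpha_*$\\
$q_\pm^2$&$m_\pm$&$\pm2$&&$2+4\alpha_*$\\ \hline
\end{tabular}
\caption{Relevant perturbations of the reference point. The scaled dimension-four couplings decay as ${\rm e}^{-\lambda\tau}$. On the fixed line the dimensionless couplings, without the bookkeeping factor $\epsilon$, decay as $k^{-\Theta}$.}
\label{tab}
\end{center}
\end{table}

\emph{2. Relevant directions.}
Consider the operators of Table \ref{tab}, where $(q_+C)$ is projected onto $(2,0)$ or $(1,0)$. Each equals ${\rm e}^{-Q\vartheta}$ times the same expression in $\chi$. Each contains only one chirality, so $\chi$ has no self-contraction. With the $b_i$ external, the only divergence comes from
\begin{equation}
\langle\vartheta^2\rangle=16\pi^2\alpha\int\!\frac{{\rm d}^4p}{(2\pi)^4p^4}=2\alpha\ln\frac{k_{\rm UV}}k .
\end{equation}
It multiplies the operator by $(k_{\rm UV}/k)^{Q^2\alpha}$, and so contributes $-Q^2$ to ${\rm d}\ln y_A/{\rm d}\tau$.

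Our normalizations add to this. Since $1/\alpha\propto{\rm e}^{\nu\tau}$, an operator with $N$ factors of $q_\pm$ or $C$ and $N'$ factors of $b_i$ receives $(N/2+N'-1)\nu$. The power of $\epsilon$ in (\ref{scaled}) adds $(r_A-n_A)M$. This gives the rates in the table. For $\nu<1$ we choose $0<M<1-\nu$, and all of them are positive.

The $j_1$, $j_\pm$ and $\kappa$ directions are thus eigenvectors of the stability matrix. The operator $b_3\cdot(q_+C)$ can also generate terms without $b_3$, because $b_3$ fluctuates. However, a counterterm with an external $b_3$ requires an inserted vertex containing $b_3$, and this operator is the only such vertex with $Q=1$ that is odd in $C$. The linearized equation for $j_3$ therefore closes. Consequently there is a generalized eigenvector in ${\cal F}$ with the same quantum numbers, rate $1-\nu$, and $j_3=1$.

The linearized equations for $\epsilon$ and $\alpha$ close as well. They supply two more decaying modes, with rates $M$ and $\nu$.

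\emph{3. The fixed line.}
At $c=0$ the reference theory can be solved exactly. The constraint $f^+=0$ gives $B={\rm d}\theta$. With $q_\pm={\rm e}^{\mp\theta}\chi_\pm$, the Lagrangian is
\begin{equation}
\tfrac12(\Box\theta)^2+s_+\!\cdot s_-\big|_{q=\chi,\,B=0}+\tfrac12(\partial C)^2 .
\end{equation}
The anomalous Jacobian of this substitution is proportional to $\int\theta\,f\wedge f$ and vanishes.

All correlators are those of free fields, multiplied by Gaussian averages of exponentials of $\theta$. They become finite after a rescaling of $q_\pm$. With one operator from the table inserted, they become finite after that operator is multiplied by the appropriate power of the cutoff, with exponent $Q^2\alpha$.

These correlators do not detect counterterms that contain $f^+$. The neutral one, $(f^+)^2$, has been shifted away, and no other exists with the quantum numbers in question, apart from the $b_3$-independent terms allowed for in step 2. Hence $(y_0,0,\alpha_*)$ is a fixed point at every order. The rates of step 2 hold exactly, with $\nu=0$, and an operator of dimension $d$ in the table has
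\begin{equation}
\Theta=4-d+Q^2\alpha_* .
\end{equation}
The gauge fixing of the metric has not entered.

The torsion itself has a non-canonical dimension, $\langle q_+(x)q_-(0)\rangle\sim|x|^{-2+2\alpha_*}$, and its higher correlators do not obey Wick's theorem. As in the Thirring model, the fixed point is non-Gaussian in the original fields and becomes free after a nonlocal substitution.

\emph{4. Nonlinear solutions.}
We use Lyapunov's series method. Write (\ref{flow}) near the equilibrium as $x'={\cal A}x+{\cal N}(x)$, with ${\cal N}$ analytic and of second order. Give amplitudes $a=(a_1,a_3,a_+,a_-,a_\kappa,a_\epsilon,a_\alpha)$ to the decaying modes of step 2, with $a_\epsilon,a_\alpha>0$. On the fixed line $a_\alpha$ is omitted. Make the ansatz
\begin{equation}
x(\tau)\sim\sum_{{\bf m}\neq0}a^{\bf m}P_{\bf m}(\tau)\,{\rm e}^{-({\bf m}\cdot\lambda)\tau}.
\label{series}
\end{equation}
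At each higher order, $({\rm d}/{\rm d}\tau-{\bf m}\cdot\lambda-{\cal A})P_{\bf m}$ must equal a polynomial fixed by the lower orders. Such an equation always has a polynomial solution. If $a^{\bf m}$ contains no factor $a_\epsilon$, we can take $P_{\bf m}$ in ${\cal F}$, with the quantum numbers of $a^{\bf m}$.

Let $x_\rho$ be the sum of the terms with ${\bf m}\cdot\lambda\le\rho$, where $\rho>\|{\cal A}\|$. Its defect $\delta={\cal A}x_\rho+{\cal N}(x_\rho)-x_\rho'$ is $O({\rm e}^{-\rho'\tau})$ for some $\rho'>\rho$. The remainder $z=x-x_\rho$ must satisfy
\begin{equation}
z(\tau)=-\!\int_\tau^\infty\!\!{\rm e}^{{\cal A}(\tau-s)}\big[{\cal N}(x_\rho+z)-{\cal N}(x_\rho)+\delta\big]{\rm d}s .
\end{equation}
For large $\tau_0$ the right-hand side is a contraction on a ball in the norm $\sup_{\tau\ge\tau_0}{\rm e}^{\rho'\tau}|z|$, because the Lipschitz constant of ${\cal N}$ along $x_\rho$ tends to zero. By uniqueness the solution does not depend on $\rho$, so (\ref{series}) is its asymptotic expansion.

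This argument requires nothing of the remaining eigenvalues of ${\cal A}$. That is why the other beta functions need not be known. Since ${\rm d}t={\rm d}\tau/\alpha$, the solution extends to $t=\infty$, and $\partial_t\alpha^{-1}=\Gamma\to\nu$. This proves (a) and (b).

\emph{5. The metric is dynamical.}
We must still show that these solutions leave the boundary $u_i=0$. We compute one coefficient in the expansion of each $u_i$, namely those of $a_1^2a_\kappa$, $a_3^2a_\kappa$ and $a_+a_-$. They contain neither $a_\epsilon$ nor $a_\alpha$, so they are determined by the flow on ${\cal F}$, and in case (a) by its one-loop part.

On ${\cal F}$, a $b_i^2$ counterterm requires two vertices $b_i\cdot{\cal J}_i$. The dimension-two tensors in $(2,0)$ have charge 0, 1 or 2, and those in $(1,0)$ have charge 0 or 1. At the orders $a_i^2a_\kappa$ with $i=1,3$, both vertices are therefore $j_i$, and $\kappa$ enters through a propagator. At the order $a_+a_-$ the vertices are $j_+$ and $j_-$.

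For a perturbation $\frac12\phi^{\rm T}V\phi$ of fields with propagator ${\cal G}(\hat p)/p^2$, the bubble contributes $\frac12\langle{\rm tr}({\cal G}V)^2\rangle$ to $\partial_t({\cal L}/\alpha)$. The brackets denote the average over $\hat p$. Inverting (\ref{Delta}) with the $\kappa$ term included gives
\begin{equation}
{\cal G}_{++}=-\kappa\,(\Delta\Delta^{\rm T})^{-1},\quad{\cal G}_{-+}=\Delta^{-1},\quad{\cal G}_{--}=0,
\end{equation}
while ${\cal G}_{CC}=1$. Write $b_i\cdot(q_+C)=q_+^{\rm T}T_i(b_i)\,C$. The matrices $T_i$ are nonzero, since $(\frac32,\frac12)\otimes(\frac12,\frac12)$ contains both $(2,0)$ and $(1,0)$. In terms of the Hilbert-Schmidt norm, define the \emph{positive} numbers $w_i$ by
\begin{eqnarray}
w_i\,b_i^2&=&2\big\langle\|\Delta^{-1}T_i(b_i)\|^2\big\rangle\qquad(i=1,3),\nonumber\\
w_2&=&8\big\langle\|\Delta^{-1}\|^2\big\rangle .
\end{eqnarray}
Adding the normalization terms of step 2, we obtain at the orders in question
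\begin{eqnarray}
{\rm d}u_1/{\rm d}\tau&=&(\nu+2M)\,u_1+w_1\kappa j_1^2,\nonumber\\
{\rm d}u_2/{\rm d}\tau&=&(\nu+2M)\,u_2-w_2\,j_+j_-,\\
{\rm d}u_3/{\rm d}\tau&=&\nu\,u_3+w_3\kappa j_3^2 .\nonumber
\end{eqnarray}
The corresponding terms of (\ref{series}) are
\begin{equation}
u_{1,3}\ni-\frac{w_{1,3}\,\kappa\,j_{1,3}^2}{6-\nu},\qquad u_2\ni\frac{w_2\,j_+j_-}{8-\nu}.
\label{sourced}
\end{equation}
On the fixed line the $w_i$ receive corrections of order $\alpha_*$, so they remain nonzero for small $\alpha_*$.

Only finitely many monomials in (\ref{series}) share a given exponent. For $a$ outside a proper algebraic set, they cannot cancel (\ref{sourced}). The expansion of each $u_i$ then has a first nonvanishing term, which is a real polynomial times a real exponential. Hence $u_i\neq0$ for all large $\tau$.

The $b_i$ can now be eliminated. The quadratic form that remains is the Schur complement of an invertible block in a nondegenerate form. It is therefore nondegenerate in the six gauge fixed components of $h$ and all 24 components of $K$.

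\emph{6. The Holst couplings.}
The dimension-two couplings obey linear equations in $\tau$, with bounded coefficients along our solutions. The cosmological term obeys such an equation with a source quadratic in them. For any initial values they grow at most exponentially in $\tau$.

In case (a) this is a power of $\ln k$. In case (b) it is a power of $k$ with an exponent of order $\alpha_*$. Measured in units of $k$, all these couplings tend to zero. We may therefore set the term linear in $b_2$ to zero at a chosen scale, and the others equal to (\ref{holst}). This completes the proof of (c).

\medskip
Two consequences deserve mention. First, the Immirzi parameter can be read off from
\begin{equation}
\frac{m_+}{m_-}=\frac{\gamma-1}{\gamma+1}.
\end{equation}
Since $m_+$ and $m_-$ have the same exponent, $\gamma$ is marginal in the linearized flow, $\Theta_\gamma=0$. It can run only through products of relevant couplings. No value of $\gamma$ is singled out. The points $\gamma=\pm1$, where the beta functions of \cite{DR} have poles, are regular. A constant transformation (\ref{chiral}) changes $m_+/m_-$, but it also changes $\kappa$ and the $j$'s, so it merely moves $\gamma$ into other couplings.

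Second, the fluctuations of the metric are of size $\alpha\epsilon^2$ at most. In case (a) they vanish faster than the $1/\ln k$ of four-derivative metric gravity, and in case (b) like a power of $k$. The coefficients of the action with the $b_i$ eliminated diverge in this limit, as the inverse coupling does in Yang-Mills theory. The Feynman rules of (\ref{scaled}) stay finite.

\section{Conclusion}

Pure Einstein-Cartan gravity has UV complete RG trajectories at every finite order of perturbation theory, for any prescribed Holst couplings. The construction involves no matter fields and no truncation of the renormalizable theory space, and its exponents do not depend on the gauge. On the asymptotically free trajectories the loop expansion becomes arbitrarily accurate in the UV, and only finitely many couplings are free.

For these trajectories the difference from metric gravity, conjectured in \cite{DR} for the Holst truncation, is explicit. The torsion carries modes of its own, and it is the torsion that governs the UV limit while the metric decouples. Our fixed points are distinct from those of \cite{DR}, whose existence we neither confirm nor exclude.

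The result has three limitations. We construct particular families of trajectories and do not describe the generic flow. Like the Holst action, our action is not bounded below, and like other four-derivative theories it contains ghosts; its Lorentzian interpretation is left open. Finally, we do not address the convergence of the loop expansion. This matters on the fixed line, where $\Theta=4-d+Q^2\alpha_*$ makes operators such as $(q_+^2)^{d/2}$ relevant once $d\gtrsim1/\alpha_*$. They are never generated at finite order, but they could affect a nonperturbative definition. On the asymptotically free trajectories $\alpha\to0$, and every such operator is irrelevant in the UV.

\end{document}
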